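\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{Leading Schmidt modes and maximal entanglement of multiphoton polarization states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt's equation with the wave function as its kernel is studied for polarization states of $N$ photons. For four photons its largest eigenvalue $\Lambda$ is proved to be at least $1/3$, with equality only for the tetrahedron state. For every $N\geq 2$ it is proved that $1/\Lambda\leq N^N/(N-1)^{N-1}-2(N-1)$. This bound is exact for biphoton qutrits and, together with an explicit construction, determines the maximal geometric entanglement at large $N$ within $0.07$ bit. The octahedron and icosahedron states are shown to be strict local maxima of entanglement.
\end{abstract}

\maketitle

\def\thesection{\arabic{section}}

\section{Schmidt modes and entanglement}

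Erhard Schmidt obtained his decomposition from integral equations whose kernel is the function to be decomposed \cite{Schm}. Fedorov and Miklin \cite{FM} stressed that these equations fix the phases of the modes, which the reduced density matrix does not. They solved them for an arbitrary biphoton polarization qutrit $C_1|2_H\rangle+C_2|1_H,1_V\rangle+C_3|2_V\rangle$, whose eigenvalues are
\begin{equation}\label{qutrit}
 \lambda_\pm=\tfrac12\left(1\pm\sqrt{1-C^2}\right),\qquad C=|2C_1C_3-C_2^2|.
\end{equation}
Thus $\lambda_+\geq 1/2$, with equality only for states that a polarization transformation turns into $|1_H,1_V\rangle$. In matrix language the decomposition with correct phases is Takagi's factorization \cite{HJ}: for any complex symmetric matrix $A$ there is a unitary $U$ such that $U^TAU$ is diagonal, with the singular values of $A$ on the diagonal.

For more photons, Schmidt decompositions have been found for splittings into two groups \cite{FM3}. The entanglement of all photons with one another is measured instead by the largest squared overlap $\Lambda$ with a product state, or by the geometric entanglement $E=-\log_2\Lambda$ \cite{WG}. For a qutrit $\Lambda=\lambda_+$. Let $\Lambda_N$ be the smallest value of $\Lambda$ among polarization states of $N$ photons, i.e., among symmetric states of $N$ qubits.

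The known exact values are $\Lambda_2=1/2$ and $\Lambda_3=4/9$ \cite{CXZ}. Numerical searches by Martin {\it et al.} \cite{Martin} and by Aulbach, Markham and Murao \cite{AMM} pointed to the tetrahedron, octahedron and icosahedron states for $N=4$, $6$ and $12$. For $N=4$ the entanglement is known analytically within the family of unpolarized states \cite{BBM}, but we know of no proof of optimality among all states for any $N\geq4$. For general $N$ the available bound is $\Lambda_N\geq 1/(N+1)$ \cite{Martin,AMM,FW}. Numerically, the best large-$N$ family of Ref.~\cite{Martin} has $(N+1)\Lambda\approx1.71$. The corresponding problem for real tensors is solved \cite{AKU}, but it has a different answer. Recent results on Abrikosov's problem in the plane \cite{Abr} control a second moment rather than a maximum, and correspond to improving $1/(N+1)$ by the factor $1.16$ only.

Below we prove that
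\begin{gather}
 \Lambda_4=\frac13,\label{R1}\\
 \frac1{\Lambda_N}\leq D_N\equiv\frac{N^N}{(N-1)^{N-1}}-2(N-1)\qquad (N\geq 2),\label{R2}\\
 1.392\ldots=\frac1{e-2}\leq\liminf_{N\to\infty}N\Lambda_N\leq\limsup_{N\to\infty}N\Lambda_N\leq\frac{3\,\Gamma(1/3)^3}{4\pi^2}=1.460\ldots\label{R3}
\end{gather}
We also show that the optimal four-photon state is unique, and that the candidates for $N=6$ and $12$ are locally optimal.

\section{Definition of multiphoton Schmidt modes}

Let $|\Psi\rangle=\sum_{k=0}^Nc_k|k\rangle$ be normalized, where $|k\rangle\equiv|(N-k)_H,k_V\rangle$, and let $\Psi(\sigma_1,\dots,\sigma_N)$ be its symmetric wave function. For $N$ photons the equation of Ref.~\cite{FM} becomes \cite{WG}
\begin{equation}\label{schmidt}
 \sum_{\sigma_1,\dots,\sigma_{N-1}}\psi^*(\sigma_1)\cdots\psi^*(\sigma_{N-1})\,
 \Psi(\sigma_1,\dots,\sigma_{N-1},\sigma)=\sqrt\lambda\,\psi(\sigma).
\end{equation}
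We call its normalized solutions with $\lambda>0$ Schmidt modes, although for $N>2$ they need not be orthogonal. Their phases are fixed up to an $N$-th root of unity.

For $\psi\propto(1,z^*)^T$, the probability that all photons pass the polarizer $\psi$ is
\begin{equation}\label{Q}
 Q=|\langle\psi^{\otimes N}|\Psi\rangle|^2=\frac{|p(z)|^2}{(1+|z|^2)^N},\qquad
 p(z)=\sum_{k=0}^N\binom Nk^{1/2}c_kz^k .
\end{equation}
This is a function on the unit Poincar\'e sphere, with $z=\tan(\theta/2)e^{i\varphi}$. Polarization transformations rotate the sphere. Equation (\ref{schmidt}) says that $\psi$ is a critical point of $Q$, that $\lambda=Q$, and that $\langle\psi^{\otimes N}|\Psi\rangle>0$. A closest product state of a symmetric state can always be chosen symmetric \cite{Hub}. Hence $\Lambda=\max Q$ is the largest eigenvalue of Eq.~(\ref{schmidt}), and we call a corresponding mode a leading one.

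We will use two identities that follow from Eq.~(\ref{Q}):
\begin{equation}\label{basic}
 \overline{Q}=\frac1{N+1},\qquad \Delta\ln Q=-N\quad\text{where }Q>0 .
\end{equation}
Here the bar is the average over the sphere, and $\Delta=(1+|z|^2)^2\partial_z\partial_{z^*}$ is the spherical Laplacian.

\section{Four-photon polarization states and their properties}

A four-photon state can be regarded as a state of two biphoton qutrits. For each qutrit we use the orthonormal basis
\begin{equation}
 f_1=\frac{|2_H\rangle+|2_V\rangle}{\sqrt2},\qquad
 f_2=-i\,\frac{|2_H\rangle-|2_V\rangle}{\sqrt2},\qquad
 f_3=-i\,|1_H,1_V\rangle .
\end{equation}
The coordinates $v=(v_1,v_2,v_3)^T$ of a qutrit in this basis obey $v^Tv=2C_1C_3-C_2^2$. By Eq.~(\ref{qutrit}), the disentangled qutrits $\psi\otimes\psi$ are therefore exactly the unit vectors with $v^Tv=0$. Polarization transformations act on $v$, apart from an overall phase, as the real rotations of $SO(3)$.

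Define $M_{nn'}=\langle\Psi|f_n\otimes f_{n'}\rangle$. This complex symmetric matrix determines $\Psi$, and ${\rm Tr}\,M^\dag M=1$. Moreover,
\[
 \sum_nf_n\otimes f_n=|2_H\rangle|2_V\rangle+|2_V\rangle|2_H\rangle-|1_H,1_V\rangle|1_H,1_V\rangle ,
\]
so that ${\rm Tr}\,M=2\Psi^*(H,H,V,V)-2\Psi^*(H,V,H,V)=0$. This is the familiar description of spin 2 by traceless symmetric matrices \cite{Mermin}. In these terms
\begin{equation}\label{null}
 \sqrt\Lambda=\max\left\{|v^TMv|:\ v^\dag v=1,\ v^Tv=0\right\}.
\end{equation}

The Schmidt modes of the kernel $M$ are in general entangled qutrits, so they are not admissible in Eq.~(\ref{null}). However, Eq.~(\ref{null}) is unchanged when a multiple of the unit matrix is subtracted from $M$. We now use this freedom.

\section{Derivation of the leading Schmidt mode of four-photon states}

Choose the complex number $\mu$ that minimizes the operator norm of $A=M-\mu I$. Let
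\[
 U^TAU={\rm diag}(s_1,s_2,s_3),\qquad s_1\geq s_2\geq s_3\geq0,
\]
be its Takagi factorization. Since $M$ is traceless,
\begin{equation}\label{sum}
 s_1^2+s_2^2+s_3^2=1+3|\mu|^2,
\end{equation}
and Eq.~(\ref{null}) gives $\sqrt\Lambda\leq s_1$. With $v=Uy$ we have
\begin{equation}\label{forms}
 v^TAv=\sum_ns_ny_n^2,\qquad v^Tv=y^TSy,\qquad S=U^TU .
\end{equation}
The maximum of ${\rm Re}\,v^TAv$ over unit vectors is the norm $s_1$. It is attained exactly for unit $y$ in the space $V$ of {\it real} vectors with $y_n=0$ whenever $s_n<s_1$. This real structure comes from the phases of the Schmidt modes of $A$.

The convex hull of the numbers $y^TSy$, for unit $y\in V$, contains zero. Otherwise some complex $\delta$ would make ${\rm Re}(\delta\,y^TSy)>0$ for all these $y$. Replacing $\mu$ by $\mu+\eta\delta$ with small $\eta>0$ would then lower ${\rm Re}\,v^TAv$ in a neighborhood of the maximizers, while outside this neighborhood it would stay below $s_1$. The norm of $A$ would decrease, contrary to the choice of $\mu$. Consequently there is a real positive semidefinite matrix $X$ with range in $V$ such that
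\begin{equation}\label{X}
 {\rm Tr}\,X=1,\qquad {\rm Tr}\,SX=0 .
\end{equation}

Next we replace $X$ by a single vector, in the spirit of Brickman's convexity theorem \cite{Brick}. The matrix $S$ is symmetric and unitary, so its real and imaginary parts commute. Hence $S=O\,{\rm diag}(\omega_1,\omega_2,\omega_3)\,O^T$ with $O$ real orthogonal. Let $w_n\geq0$ be the diagonal elements of $O^TXO$. By Eq.~(\ref{X}), $\sum w_n=1$ and $\sum\omega_nw_n=0$. Therefore, for every choice of signs,
\begin{equation}\label{y}
 y=O\left(\pm\sqrt{w_1},\pm\sqrt{w_2},\pm\sqrt{w_3}\right)^T
\end{equation}
is a real unit vector with $y^TSy=0$. The qutrit $v=Uy$ is then of the form $\psi\otimes\psi$, and
\[
 \langle\Psi|\psi^{\otimes4}\rangle=\sum_n s_ny_n^2 .
\]

If $\dim V=3$, this amplitude equals $s_1$ for all signs. If $\dim V=1$, then $X=yy^T$ with $y$ one of the vectors (\ref{y}), and for this vector the amplitude is again $s_1$. In both cases $\Lambda=s_1^2$, and $\psi$ is a leading Schmidt mode with its correct phase.

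In the remaining case $s_1=s_2>s_3$, the third row and column of $X$ vanish. Write $O^TXO$ as the Gram matrix of three vectors $u_n$ of lengths $\sqrt{w_n}$. Then $X_{33}=0$ means $\sum_nO_{3n}u_n=0$, so the numbers $\ell_n=|O_{3n}|\sqrt{w_n}$ obey the triangle inequality. By the Cauchy--Schwarz inequality, $\sum\ell_n\leq1$. Number them so that $\ell_1\geq\ell_2\geq\ell_3$, and choose the signs in Eq.~(\ref{y}) so that $y_3=\ell_2+\ell_3-\ell_1$. Then
\[
 0\leq y_3\leq\ell_3\leq\tfrac13 ,
\]
and the amplitude is $s_1-(s_1-s_3)y_3^2\geq(8s_1+s_3)/9$.

Thus, for every four-photon state,
\begin{equation}\label{sandwich}
 \frac{8s_1+s_3}{9}\leq\sqrt\Lambda\leq s_1 .
\end{equation}
Now $(8s_1+s_3)^2/27=2s_1^2+s_3^2+\frac2{27}(s_1-s_3)(5s_1+13s_3)$. With Eq.~(\ref{sum}) and $s_2\leq s_1$ this gives
\begin{equation}\label{main4}
 3\Lambda\geq1+3|\mu|^2+\frac2{27}(s_1-s_3)(5s_1+13s_3)\geq1 .
\end{equation}

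Equality $\Lambda=1/3$ requires $\mu=0$ and $s_1=s_3$, so that $\sqrt3M$ is unitary. Like $S$, this matrix is then diagonalized by a real rotation. Its eigenvalues have unit modulus and zero sum, so they form an equilateral triangle. Hence, up to a phase and a polarization transformation,
\begin{equation}\label{Mtet}
 M=\frac1{\sqrt3}\,{\rm diag}(1,\omega,\omega^2),\qquad\omega=e^{2\pi i/3}.
\end{equation}
Conversely, if $\sqrt3M$ is unitary, then $\Lambda\leq1/3$ by Eq.~(\ref{null}). The tetrahedron state
\begin{equation}\label{tet}
 |\Phi_4\rangle=\frac{|4_H\rangle+\sqrt2\,|1_H,3_V\rangle}{\sqrt3}
\end{equation}
has this property, because in the basis $|2_H\rangle,|1_H,1_V\rangle,|2_V\rangle$ its kernel is a permutation matrix divided by $\sqrt3$. This proves Eq.~(\ref{R1}) and shows that {\it up to a phase and a polarization transformation, the state (\ref{tet}) is the only maximally entangled polarization state of four photons.}

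\section{Derivation of the bound for an arbitrary number of photons}

The old bound compares the maximum of $Q$ with its average. To improve it, we show that $Q$ cannot rise steeply from its zeros, and so cannot be close to its maximum on most of the sphere. The comparison with a monomial used below is modeled on distortion estimates for Bloch functions \cite{Bonk}, and integrating a gradient bound is a standard device \cite{Sperb}. The second identity in Eq.~(\ref{basic}) has been used before to limit the concentration of $Q$ \cite{Frank}. Here it limits the spreading.

Put $x=\sin^2(\theta/2)=|z|^2/(1+|z|^2)$, so that $|\nabla x|^2=x(1-x)$. For the state $|(N-1)_H,1_V\rangle$ the ratio $Q/\Lambda$ equals
\begin{equation}
 W(x)=\frac{N^N}{(N-1)^{N-1}}\,x(1-x)^{N-1},\qquad \frac{W'}{W}=\frac{1-Nx}{x(1-x)} .
\end{equation}
This function increases from 0 to 1 on $[0,1/N]$. For an arbitrary state, define a function $\xi$ on the sphere by $Q/\Lambda=W(\xi)$, $0\leq\xi\leq1/N$. We claim that
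\begin{equation}\label{grad}
 |\nabla\xi|^2\leq\xi(1-\xi)\qquad\text{where }0<Q<\Lambda .
\end{equation}

Take such a point. Rotate the state so that the point lies at the latitude where $x=\xi$, with $\nabla Q$ directed towards increasing $\theta$. The point is then inside the circle $|z|=r\equiv(N-1)^{-1/2}$, on which $x=1/N$. Since $Q\leq\Lambda$ on this circle, the polynomial
\[
 f(\zeta)=\frac{p(r\zeta)}{\sqrt\Lambda\,(1+r^2)^{N/2}}
\]
obeys $|f|\leq1$ in the unit disc. With $z=r\zeta$ we have identically
\begin{equation}\label{ratio}
 \frac Q\Lambda=W(x)\left|\frac{f(\zeta)}{\zeta}\right|^2 .
\end{equation}
At the chosen point $|f|=|\zeta|$, and the Schwarz--Pick lemma gives
\[
 |f'|\leq\frac{1-|f|^2}{1-|\zeta|^2}=1 .
\]
So the radial derivative of $|f/\zeta|$ is nonpositive there. By Eq.~(\ref{ratio}), $|\nabla Q|/\Lambda=\partial_\theta Q/\Lambda\leq\partial_\theta W$, which is Eq.~(\ref{grad}).

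To integrate this inequality, introduce
\begin{equation}
 W_0=N\int_0^{1/N}W(t)\,dt,\qquad g(x)=\frac1{1-Nx}\int_x^{1/N}\left[W(t)-W_0\right]dt .
\end{equation}
The function $g$ is a polynomial. Since $Ng(x)$ is the mean of the increasing function $W-W_0$ over $[x,1/N]$, we have $g(0)=0$ and $g'\geq0$ on $[0,1/N]$. Differentiation gives $(1-Nx)g'-Ng=W_0-W$.

The vector field $g(\xi)\nabla\ln Q$ is continuously differentiable on the whole sphere. Indeed, near $Q=0$ the ratio $g(\xi)/Q$ is an analytic function of $Q$. Near $Q=\Lambda$ the derivative $g'/W'$ of $g$ with respect to $Q/\Lambda$ is continuous, because $g'(1/N)=0$ and $W'$ has a simple zero at $1/N$.

By Eqs.~(\ref{basic}) and (\ref{grad}), almost everywhere
\begin{equation}
 {\rm div}\left[g(\xi)\nabla\ln Q\right]
 =g'(\xi)\,\frac{1-N\xi}{\xi(1-\xi)}\,|\nabla\xi|^2-Ng(\xi)
 \leq W_0-\frac Q\Lambda .
\end{equation}
The left-hand side averages to zero, so $\overline Q\leq W_0\Lambda$, or $1/\Lambda\leq(N+1)W_0$. Finally,
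\[
 \int_0^{1/N}t(1-t)^{N-1}dt=\frac{1-2(1-1/N)^N}{N(N+1)},
\]
whence $(N+1)W_0=D_N$. This proves Eq.~(\ref{R2}). As $W_0<1$, it is stronger than the old bound for every $N\geq2$. As $D_N=(e-2)N+O(1)$, it also proves the first inequality in Eq.~(\ref{R3}).

\section{Examples}

\subsection{Small $N$}

For $N=2$, Eq.~(\ref{R2}) gives $\lambda_+\geq1/2$, the exact range found from Eq.~(\ref{qutrit}). For $N=4$ and the matrix (\ref{Mtet}), Eq.~(\ref{y}) gives the four leading modes through $v=(1,\pm\omega,\pm\omega^2)^T/\sqrt3$. The upper bounds on $1/\Lambda_N$ compare with the best known states \cite{CXZ,Martin,AMM} as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$N$ & 2 & 3 & 4 & 5 & 6 & 12\\ \hline
old bound $N+1$ & 3 & 4 & 5 & 6 & 7 & 13\\
new bound $D_N$ & 2 & 2.75 & 3.48 & 4.21 & 4.93 & 9.25\\
best known $1/\Lambda$ & 2 & 2.25 & 3 & 3.35 & 4.5 & 8.68
\end{tabular}
\end{center}

\subsection{$N=6$ and $N=12$}

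With a threefold axis along $z$, the octahedron and icosahedron states $\Phi$ have the polynomials
\[
 p\propto1+5\sqrt2\,z^3-z^6,\qquad p\propto1+11\sqrt5\,z^3-33z^6-11\sqrt5\,z^9+z^{12}.
\]
For $k=0,3,6,\dots$ their weights $|c_k|^2$ are $(2,5,2)/9$ and $(28,77,33,77,28)/243$. Their leading modes are the $2N-4$ face centers ${\bf n}_\nu$, with eigenvalue $\lambda_0=|c_0|^2$ \cite{AMM}.

This last fact can be checked as follows. In generic coordinates the critical points with $Q>0$ solve $z^*=p'/(Np-zp')$, where the right-hand side has degree $N-1$. An equation $z^*=R(z)$ with $R$ rational of degree $n\geq2$ has at most $5n-5$ solutions \cite{KN}. The face centers and the $3N-6$ edge midpoints are critical by symmetry and exhaust this number. The face centers are strict local maxima because $c_1=c_2=0$. There must be a mountain pass between them, so the edge midpoints lie lower.

Let ${\bf J}$ be the Stokes operators, normalized as a spin $j=N/2$. Let $\alpha_\nu(\Psi)$ and $\beta_\nu(\Psi)$ be the coefficients $c_0$ and $c_1$ of $\Psi$ after a rotation that takes ${\bf n}_\nu$ to the pole. Put $q_\nu=|\alpha_\nu|^2+|\beta_\nu|^2$, and let $F(\Psi)$ be the mean of $q_\nu$ over $\nu$.

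Under the rotation group of the polyhedron, the space of states splits into inequivalent irreducible subspaces $\mathcal E$, of dimensions $1+3+3$ for $N=6$ and $1+3+4+5$ for $N=12$. Denote the projectors on them by $P_{\mathcal E}$. Schur's lemma gives
\begin{equation}\label{F}
 F(\Psi)=\sum_{\mathcal E}\frac{\tau_{\mathcal E}}{\dim\mathcal E}\,\|P_{\mathcal E}\Psi\|^2,\qquad
 \tau_{\mathcal E}=\langle0|P_{\mathcal E}|0\rangle+\langle1|P_{\mathcal E}|1\rangle,\qquad\sum_{\mathcal E}\tau_{\mathcal E}=2 .
\end{equation}
For the line spanned by $\Phi$ we have $\tau=\lambda_0$. The three vectors ${\bf J}\Phi$ are orthogonal, each with squared norm $j(j+1)/3$. Their squared overlaps with $|0\rangle$ and $|1\rangle$ add up to $j^2\lambda_0+j\lambda_0$, so their span has $\tau=3\lambda_0$. On both subspaces, therefore, $\tau/\dim\mathcal E=\lambda_0$.

On the other subspaces this ratio is larger than $\lambda_0$. For $N=6$ it is $(2-8/9)/3=10/27>2/9$. For $N=12$ the five-dimensional subspace is spanned by the images of $\Phi$ under the components of the rank-two tensor
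\[
 T_0=3J_z^2-42,\qquad T_{\pm1}=\mp\sqrt{3/2}\,(J_zJ_\pm+J_\pm J_z),\qquad T_{\pm2}=\sqrt{3/2}\,J_\pm^2 .
\]
These images are orthogonal, each with the squared norm $\|T_0\Phi\|^2=1386$. The only matrix elements that contribute to $\tau$ are
\[
 |\langle0|T_0|0\rangle|^2=4356,\qquad |\langle1|T_{-1}|0\rangle|^2=2178,\qquad |\langle1|T_2|3\rangle|^2=990 .
\]
Hence $\tau=(28\cdot6534+77\cdot990)/(243\cdot1386)=187/243$. The four-dimensional subspace then has $\tau=2-(112+187)/243=187/243$ as well. Both $187/5$ and $187/4$ exceed 28, as required.

Now let $\Psi$ be close to $\Phi$. Rotating and rephasing it so as to minimize its distance from $\Phi$, we obtain
\[
 \Psi=\sqrt{1-\epsilon^2}\,\Phi+({\bf b}\cdot{\bf J})\Phi+\chi,\qquad
 \epsilon^2=\tfrac13j(j+1)|{\bf b}|^2+\|\chi\|^2 ,
\]
with ${\bf b}$ real and $\chi$ orthogonal to $\Phi$ and ${\bf J}\Phi$. By Eq.~(\ref{F}), $F\geq\lambda_0+\gamma\|\chi\|^2$ with a constant $\gamma>0$. In the frame of ${\bf n}_\nu$ both $c_1$ and $c_2$ are $O(\epsilon)$. Evaluating Eq.~(\ref{Q}) there at $z=\beta_\nu^*/(\sqrt N\alpha_\nu^*)$ gives
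\begin{equation}\label{loc}
 \Lambda\geq q_\nu-O(\epsilon^3)\qquad\text{for every }\nu .
\end{equation}

Let $\hat{\bf b}$ be a unit vector along ${\bf b}$, chosen arbitrarily if ${\bf b}=0$. Since $\alpha_\nu({\bf J}\Phi)=j\,{\bf n}_\nu\alpha_\nu(\Phi)$, the mean of $({\bf n}_\nu\cdot\hat{\bf b})\,q_\nu$ equals $\frac23j\lambda_0|{\bf b}|+O(\epsilon^2)$. The term linear in $\chi$ drops out by Schur's lemma, because it pairs $\chi$ with ${\bf J}\Phi$ in an invariant form. Averaging Eq.~(\ref{loc}) with the weights $1+\eta\,{\bf n}_\nu\cdot\hat{\bf b}$, where $0<\eta\leq1$, we find
\[
 \Lambda\geq\lambda_0+\gamma\|\chi\|^2+\eta\left[\tfrac23j\lambda_0|{\bf b}|-O(\epsilon^2)\right]-O(\epsilon^3).
\]
For a sufficiently small fixed $\eta$ and all small $\epsilon$, this is at least $\lambda_0+\gamma'\epsilon^2$ with $\gamma'>0$. Thus {\it both states are strict local maxima of entanglement, up to phases and polarization transformations.}

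\section{Construction of nearly maximally entangled states}

It remains to prove the last inequality in Eq.~(\ref{R3}). We combine the comb-like superpositions of Ref.~\cite{Stock} with quadratic phases, as used in Ref.~\cite{Martin}. The spacing of the comb is adjusted to the latitude, so that the zeros of $Q$ locally form the triangular lattice known from superconductors \cite{KRA}. Define
\begin{equation}
 \Theta_a(t,\varphi)=\sum_{l=-\infty}^\infty e^{i\pi l^2/2}\,e^{-a(l-t)^2}e^{il\varphi},\qquad a_0=\frac{\pi\sqrt3}2,
 \qquad B_k(x)=\left[\binom Nkx^k(1-x)^{N-k}\right]^{1/2}.
\end{equation}
In this notation $Q=|\sum_kc_kB_k(x)e^{ik\varphi}|^2$.

Fix $\epsilon>0$. Choose finitely many disjoint closed intervals $I_s\subset(0,1)$, points $x_s\in I_s$, and a continuous function $0\leq h\leq1$ that vanishes outside the intervals and has $\int_0^1h^2dx>1-\epsilon$. Take the intervals so short that $a(x)=a_0x_s(1-x_s)/[x(1-x)]$ differs from $a_0$ by less than $\epsilon$ on $I_s$. Let $m_s$ be the integer part of $\sqrt{4a_0Nx_s(1-x_s)}$, and take the unnormalized coefficients
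\begin{equation}\label{comb}
 c_k=\sqrt{m_s}\;h(k/N)\,e^{i\pi l^2/2}\qquad\text{for }k=lm_s,\quad k/N\in I_s ,
\end{equation}
with all other $c_k$ equal to zero. Then $\sum|c_k|^2=N\int h^2dx+o(N)$.

For the values of $k$ that occur, Stirling's formula and Pinsker's inequality give
\[
 B_k(x)^2\leq{\rm const}\cdot N^{-1/2}e^{-2(k-Nx)^2/N}\qquad(0\leq x\leq1).
\]
As $m_s$ is of order $\sqrt N$, the terms with $|k-Nx|>L\sqrt N$ make a contribution to the amplitude that tends to zero as $L\to\infty$, uniformly in $N$, $x$ and $\varphi$. For fixed $L$ only a bounded number of terms remains, and in these $h(k/N)=h(x)+o(1)$. The amplitude therefore tends to zero uniformly outside the intervals. For $x\in I_s$ the de Moivre--Laplace formula gives, again uniformly,
\begin{equation}
 \sum_kc_kB_k(x)e^{ik\varphi}=h(x)\left[\frac{2a(x)}\pi\right]^{1/4}\Theta_{a(x)}\!\left(\frac{Nx}{m_s},\,m_s\varphi\right)+o(1).
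\end{equation}
Since $\max|\Theta_a|$ is continuous in $a$, normalizing the state and letting $\epsilon\to0$ yields
\begin{equation}\label{limsup}
 \limsup_{N\to\infty} N\Lambda_N\leq3^{1/4}\max|\Theta_{a_0}|^2 .
\end{equation}

To find this maximum, note that $\Theta_{a_0}$ is $e^{-a_0t^2}$ times the Jacobi theta function with modulus $e^{i\pi/3}$ and argument $\varphi/2\pi-it\sqrt3/2$. So $-\ln|\Theta_{a_0}|$ is, up to a factor and an additive constant, the Green function of the hexagonal torus. The Green function of a flat torus has at most five critical points \cite{LW}. By symmetry, here they are the three edge midpoints and the two triangle centers of the lattice of zeros.

At the midpoint $(t,\varphi)=(0,0)$ the series gives $|\Theta_{a_0}|^2=1.017\ldots$ At the center $(1/6,-\pi/2)$ it is Euler's pentagonal series,
\[
 \Theta_{a_0}=q^{1/24}\left(1+q-q^2-q^5-q^7-\dots\right)=q^{1/24}\prod_{n\geq1}\left[1-(-q)^n\right],\qquad q=e^{-\pi/\sqrt3},
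\]
and $|\Theta_{a_0}|^2=1.110\ldots$ is the maximum. The last expression is the modulus of Dedekind's function $\eta(\tau)$ at $\tau=1/2+i/(2\sqrt3)$. Since $-1/\tau=e^{i\pi/3}-2$, we have $|\eta(\tau)|^2=\sqrt3\,|\eta(e^{i\pi/3})|^2$. The classical value $|\eta(e^{i\pi/3})|^2=3^{1/4}\Gamma(1/3)^3/4\pi^2$ turns Eq.~(\ref{limsup}) into the last inequality in Eq.~(\ref{R3}).

\section{Conclusion}

For biphoton qutrits the wave-function kernel gives the leading Schmidt eigenvalue, its least possible value, and the states that attain it. We have found the least value and the extremal state for four photons. The argument also gives the leading mode itself, with its phase, after a minimization over one complex number. The exception is the case $s_1=s_2>s_3$, where it gives a polarization with at least $8/9$ of the optimal amplitude. For arbitrary $N$ the maximal geometric entanglement is at most $\log_2D_N$, and for large $N$
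\[
 \log_2N-0.547-o(1)\leq E_{\max}\leq\log_2N-0.477+o(1).
\]
We have not proved that the octahedron and icosahedron states are globally optimal, nor determined $\Lambda_5$. We expect the upper end of Eq.~(\ref{R3}) to be the true limit, but this also remains open.

\end{document}
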